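\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KLinf}{\mathrm{KL}_{\mathrm{inf}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\X}{\mathsf{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qh}{\widehat Q}
\newcommand{\ds}{d_\star}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

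\title{A single-letter formula for the optimal betting wealth growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper computes how fast wealth can grow when betting against an arbitrary i.i.d.\ null $\Pcal$ on data drawn from $Q$. Ram and Ramdas expressed the optimal rate $\ds$ as a limit of $n$-sample problems, and showed that it can be smaller than $\KLinf(Q,\Pcal)=\inf_{P\in\Pcal}\KL(Q\|P)$. We evaluate the limit. For every null on every measurable space, $\ds$ is the lower semicontinuous envelope of $\KLinf(\cdot,\Pcal)$ in the Le Cam--Schwartz topology. Equivalently, it is the supremum of the polynomials $R\mapsto\int f\,dR^k$ that lie below $\KLinf$. This gives a necessary and sufficient condition for $\ds=\KLinf$. Each such polynomial is earned by an explicit e-process, under all alternatives at once, up to a loss of order $\log n$. That order is optimal, and no bounded degree suffices. For two arbitrary composite hypotheses, we obtain the worst-case growth rate in probability, a Stein lemma with strong converse, and the whole region of error exponents. The main tool is a mean-field inequality whose $O(\log n)$ error depends on neither the sample space nor the sampling law.
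\end{abstract}

\section{Introduction}

A skeptic doubts that a stream of observations is i.i.d.\ from some law in $\Pcal$, and bets against this claim. The skeptic's wealth is an e-process, and its logarithm measures the evidence collected. Suppose that the data are in fact i.i.d.\ from $Q$. Ram and Ramdas~\cite{RR} proved that the best expected log-wealth per observation is the \emph{bipolar rate}
\[
\ds(Q,\Pcal)=\lim_{n\to\infty}\frac{a_n(Q)}{n},\qquad
a_n(Q):=\sup_{E\in(\Pcal^n)^\circ}\E_{Q^n}[\log E],
\]
where $(\Pcal^n)^\circ$ is the set of e-variables for $n$ observations. Dually, $a_n(Q)$ is the relative entropy from $Q^n$ to the bipolar of $\{P^n:P\in\Pcal\}$, with subprobability measures allowed~\cite{LRR}. This description needs no assumptions, but it involves a new optimization problem on $\X^n$ for each $n$. The familiar one-observation quantity
\[
\Phi(Q):=\KLinf(Q,\Pcal)=\inf_{P\in\Pcal}\KL(Q\|P)
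\]
is an upper bound on $\ds$. It is known to be exact under various sufficient conditions, and to be too large in general.

We show that $\Phi$ always determines $\ds$, by a simple rule. Call $p(R)=\int f\,dR^k$ a \emph{polynomial} when $f$ is bounded and measurable. Let $\Tcal$ be the topology that the polynomials generate on the probability measures. Theorem~\ref{thm:main} states that, with no assumptions,
\[
\ds(Q,\Pcal)=\sup\{p(Q):p\text{ is a polynomial and }p\le\Phi\}
=\liminf_{R\to Q\text{ in }\Tcal}\KLinf(R,\Pcal).
\]
The formula is single-letter in the sense that it uses only the relative entropy of one observation. The bipolar, the mixtures over the null and the limit in $n$ have all disappeared. In particular, $\ds=\KLinf$ at $Q$ \emph{if and only if} $\KLinf$ is $\Tcal$-lower semicontinuous at $Q$. Product measures survive only in the definition of $\Tcal$, and Proposition~\ref{prop:degree} shows that all orders are needed there.

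Behind the formula is a finite-sample statement. If $p\le\Phi$ and $\Qh_n$ is the empirical measure, then
\[
n^{-C_p}\exp\{n\,p(\Qh_n)\}\quad\text{is an e-variable,}
\]
where $C_p$ depends only on the degree of $p$ and the range of its kernel (Corollary~\ref{cor:evariable}). This extends the method of types to arbitrary sample spaces. The polynomial factor cannot be removed (Proposition~\ref{prop:log}).

We also treat a composite alternative $\Qcal$. Let $\Pcal_r=\{R:\KLinf(R,\Pcal)\le r\}$, and define $\Qcal_s$ in the same way. The best growth rate that holds with high probability, uniformly over $\Qcal$, is the supremum of the $r$ for which a polynomial separates $\Qcal$ from $\Pcal_r$. This number is also the Stein exponent at every fixed power (Theorem~\ref{thm:composite}). The error exponents $(r,s)$ are achievable exactly when polynomials separate $\Pcal_{r'}$ from $\Qcal_{s'}$ for all $r'<r$ and $s'<s$ (Theorem~\ref{thm:exponents}). Again nothing is assumed about $\Pcal$ or $\Qcal$.

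\paragraph{Related Work.}
The growth criterion is Kelly's~\cite{Kelly}. Its fixed-sample theory for composite hypotheses is developed in~\cite{GHK,LRR,RLRR}. Ram and Ramdas~\cite[Theorem~4.1]{RR} prove $\ds=\KLinf$ on a Polish space when $\Phi$ is finite and weakly lower semicontinuous at $Q$. They also show that this condition is not necessary.

The closest later work is that of Degenne and Serr\'e~\cite{DS}. For a point alternative, they show that $\ds$ also governs stopping times, almost sure growth and Stein's lemma. They prove $\ds=\KLinf$ in three cases: under a semicontinuity condition that needs no topology on $\X$, on finite alphabets, and for certain nulls defined by constraints. They also give other expressions for the rate, which on a general space use the duality of~\cite{RLRR}. Ramdas~\cite{Ramdas} characterizes, through countable families of block bets, the growth profiles that one e-process can attain. He also uses polynomials, under the name of estimable functionals, to characterize power-one testing. We are not aware of an earlier single-letter formula valid for every null, or of an earlier exact criterion for $\ds=\KLinf$.

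The topology $\Tcal$ comes from the work of Le Cam and Schwartz~\cite{LS} on the existence of consistent procedures; see also~\cite{Ermakov}. That theory says when hypotheses can be told apart, and our results say at what exponential rate. On finite alphabets the exponents go back to Chernoff~\cite{Chernoff} and Hoeffding~\cite{H65}. See Lami~\cite{Lami} for recent doubly composite Stein lemmas in that setting.

For one fixed sampling law, the limiting form of our mean-field inequality follows from large deviations for $U$-empirical measures~\cite{ES}. We need a bound that is uniform over all laws. Quantitative mean-field bounds such as~\cite{CD,JKR,Eldan,Augeri} allow non-exchangeable interactions, and their errors depend on the state space or on the complexity of the interaction. We borrow two ideas from this literature. One is to use the conditional law of a coordinate as the trial measure~\cite{CD}. The other is to compare the joint entropy with the one-coordinate conditional entropies~\cite{Austin}. Conditioning an exchangeable law on a few coordinates is also the device behind information-theoretic de Finetti theorems~\cite{BGK}.

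\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:point} proves the mean-field inequality and the formula for $\ds$. Section~\ref{sec:equal} determines when $\ds=\KLinf$, and treats convex nulls. Section~\ref{sec:examples} shows that the topology and the $\log n$ loss cannot be improved. Section~\ref{sec:composite} covers composite alternatives, and Section~\ref{sec:summary} concludes. Four auxiliary lemmas are proved in Appendix~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,\B)$ is an arbitrary measurable space, $\M$ is its set of probability measures, and $\Pcal,\Qcal\subseteq\M$ are nonempty. We write $\mu f=\int f\,d\mu$, $\osc f=\sup f-\inf f$ and $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. Thus $|\mu f-\nu f|\le\TV(\mu,\nu)\osc f$. A \emph{test} is a measurable function $\varphi:\X^n\to[0,1]$.

The set $(\Pcal^n)^\circ$ consists of the measurable $E:\X^n\to[0,\infty]$ with $P^nE\le1$ for all $P\in\Pcal$. As in~\cite{RR}, $\E_{Q^n}[\log E]$ means $\sup_MQ^n\log(E\wedge M)$. An \emph{e-process} is a nonnegative process $(W_n)$, adapted to the filtration of the observations, with $\E_{P^\infty}[W_\tau]\le1$ for all $P\in\Pcal$ and all finite stopping times $\tau$. The sequence $a_n(Q)$ is superadditive, so $\ds=\lim_na_n/n=\sup_na_n/n$ \cite[Lemma~3.2]{RR}.

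\begin{definition}[Polynomials and minorants]
A \emph{polynomial} of degree at most $k$ is a map $p:\M\to\R$ of the form $p(R)=R^kf$, where the \emph{kernel} $f:\X^k\to\R$ is bounded and measurable. We always take $f$ symmetric, which is no loss. A \emph{minorant} is a polynomial $p$ with $p(R)\le\Phi(R)$ for every $R\in\M$.
\end{definition}

Polynomials are bounded, and they form an algebra that contains the constants. Indeed, kernels can be padded with dummy arguments, added and tensored.

\begin{definition}[Le Cam--Schwartz topology]
$\Tcal$ is the coarsest topology on $\M$ in which all polynomials are continuous. The \emph{envelope} of $\Phi$ is
\[
\liminf_{R\to Q\text{ in }\Tcal}\Phi(R):=\sup_{O}\inf_{R\in O}\Phi(R),
\]
where $O$ ranges over the $\Tcal$-neighborhoods of $Q$.
\end{definition}

The polynomials of degree one generate the \emph{setwise} topology. So $\Tcal$ is finer than the setwise topology, and finer than the weak topology when $\X$ is Polish. It is coarser than the total variation topology.

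Let $p$ have kernel $f$ on $\X^k$, and let $B=\osc f$. For $n\ge k$, put $U_nf(x)=\binom nk^{-1}\sum_{|I|=k}f(x_I)$ and $\Qh_n=\frac1n\sum_{i\le n}\delta_{x_i}$. At most a fraction $k^2/(2n)$ of the index tuples in $\{1,\dots,n\}^k$ contain a repetition. Hence
\begin{equation}\label{eq:UV}
|p(\Qh_n)-U_nf|\le\frac{k^2B}{2n}.
\end{equation}
Also $Q^n(U_nf)=p(Q)$, and for $B>0$ the bounded differences inequality~\cite{McD} gives
\begin{equation}\label{eq:conc}
Q^n\bigl(|U_nf-p(Q)|\ge t\bigr)\le2\exp\bigl(-2nt^2/(kB)^2\bigr)\qquad\text{for all }Q\in\M,\ t>0.
\end{equation}
We often use the Gibbs variational principle: for a probability measure $\nu$ and bounded measurable $g$,
\begin{equation}\label{eq:gibbs}
\log\nu e^g=\max_\mu\{\mu g-\KL(\mu\|\nu)\},
\end{equation}
where the maximum is attained at $\mu\propto e^g\nu$. Finally, we record two standard consequences of Hoeffding's lemma~\cite{H63}.

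\begin{lemma}\label{lem:hoeffding}
\begin{enumerate}
\item[(a)] Let $T,T'\in\M$ with $T'\propto e^vT$ and $\osc v\le b$. Then $\KL(T'\|T)\le b^2/8$ and $\TV(T',T)\le b/4$.
\item[(b)] Let $Y$ consist of $j$ entries drawn without replacement from a fixed finite list. Let $G$ be a symmetric function of $j$ arguments that changes by at most $b$ when one argument changes. Then $\E e^{G(Y)}\le\exp(\E G(Y)+jb^2/8)$.
\end{enumerate}
\end{lemma}

\section{Point $Q$: The Growth Rate as an Envelope of $\KLinf$}\label{sec:point}

We begin with the easy direction: no bet earns more than the minorants do.

\begin{lemma}\label{lem:upper}
Let $E\in(\Pcal^n)^\circ$. There are minorants $p_M$, $M=2,3,\dots$, of degree at most $n$, such that for all $Q\in\M$,
\[
n\,p_M(Q)\ge Q^n\log(E\wedge M)+\log(1-1/M).
\]
In particular, $\E_{Q^n}[\log E]\le n\sup_Mp_M(Q)$.
\end{lemma}

\begin{proof}
The function $g_M=\log\{1/M+(1-1/M)(E\wedge M)\}$ is bounded, and $P^ne^{g_M}\le1$ for $P\in\Pcal$. By~\eqref{eq:gibbs}, $R^ng_M\le\KL(R^n\|P^n)=n\KL(R\|P)$ for all $R\in\M$. So $p_M(R)=R^ng_M/n$ is a minorant, and it satisfies the stated bound.
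\end{proof}

\subsection{A mean-field inequality that is uniform in the sampling law}

For the other direction, we must turn a minorant into a bet that is valid under all of $\Pcal$. The next theorem does this. What matters is that its error term does not involve $P$.

\begin{theorem}\label{thm:meanfield}
Let $P\in\M$, and let $p$ be a polynomial with symmetric kernel $f:\X^k\to\R$ and $B=\osc f$. Put $\Lambda_P(p)=\sup_{R\in\M}\{p(R)-\KL(R\|P)\}$. Then for every $n\ge2k$,
\[
\boxed{\;0\le\log\int e^{nU_nf}\,dP^n-n\Lambda_P(p)\le2k^4B^2\log n.\;}
\]
\end{theorem}

\begin{proof}
The lower bound is~\eqref{eq:gibbs} with $\mu=R^n$. For $k=1$ it is an equality. So let $k\ge2$, and shift $f$ so that $0\le f\le B$. Put $m=k-1$ and $c=(kmB)^2$.

For $j\ge m$ and $y\in\X^j$, define
\[
g_y(x)=k\binom jm^{-1}\sum_{|I|=m}f(x,y_I),\qquad
\psi(y)=\log Pe^{g_y},\qquad
T_y=e^{g_y-\psi(y)}P.
\]
Note that $0\le g_y\le kB$. Let $Z=\int e^{nU_nf}dP^n$, and let $X=(X_1,\dots,X_n)$ have the exchangeable law $\mu=Z^{-1}e^{nU_nf}P^n$. Write $X_{-i}$ for $X$ with its $i$th coordinate removed. Since $n\binom{n-1}{k-1}/\binom nk=k$, the terms of $nU_nf(X)$ that involve $X_i$ add up to $g_{X_{-i}}(X_i)$. Therefore $T_{X_{-i}}$ is the conditional law of $X_i$ given $X_{-i}$.

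Set $u=\E f(X_1,\dots,X_k)$, $T=T_{X_{-1}}$ and $h=\E\,\KL(T\|P)$. Then
\begin{equation}\label{eq:identities}
\log Z=nu-\KL(\mu\|P^n),\qquad
h=\E\bigl[g_{X_{-1}}(X_1)-\psi(X_{-1})\bigr]=ku-\E\psi(X_{1:n-1}).
\end{equation}
We will compare $\KL(\mu\|P^n)$ with $nh$, and $u$ with $\E p(T)$.

\emph{Step 1: the entropy.} Let $\nu$ be the law on $\X^n$ that draws its first $m$ coordinates from $P^m$, and then draws $x_{j+1}$ from $T_{x_{1:j}}$ for $j=m,\dots,n-1$. All the densities involved are bounded above and away from zero. Using $\KL(\mu\|\nu)\ge0$ and then exchangeability,
\begin{equation}\label{eq:plugin}
\KL(\mu\|P^n)\ge\E\log\frac{d\nu}{dP^n}(X)=\sum_{j=m}^{n-1}\bigl(ku-\E\psi(X_{1:j})\bigr).
\end{equation}
Fix $y\in\X^{n-1}$, and let $Y$ consist of $j$ entries of $y$ drawn without replacement. For each $x$, the mean of $g_Y(x)$ is $g_y(x)$. Changing one entry of $Y$ changes $g_Y(x)$ by at most $kBm/j$. By Lemma~\ref{lem:hoeffding}(b), $\E_Ye^{g_Y(x)}\le e^{g_y(x)+c/(8j)}$. Jensen's inequality then gives
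\[
\E_Y\psi(Y)\le\log\int\E_Ye^{g_Y(x)}\,P(dx)\le\psi(y)+\frac c{8j}.
\]
Now take $y=X_{1:n-1}$. By exchangeability, $Y$ then has the law of $X_{1:j}$. So the $j$th term of~\eqref{eq:plugin} is at least $h-c/(8j)$. Also $mh\le m(kB)^2/8\le c/8$ by Lemma~\ref{lem:hoeffding}(a). Summing,
\begin{equation}\label{eq:entropy}
\KL(\mu\|P^n)\ge(n-m)h-\frac c8(1+\log n)\ge nh-\frac c8(2+\log n).
\end{equation}

\emph{Step 2: the energy.} Let $S=T_{X_{k+1:n}}$, which is defined because $n-k\ge m$. Fix $i\le k$. The list $X_{k+1:n}$ is $X_{-i}$ with $m$ entries deleted. Among the $m$-subsets of the $n-1$ positions of $X_{-i}$, a fraction $\theta\le m^2/(n-1)$ meets the deleted positions. Hence
\[
g_{X_{-i}}=(1-\theta)\,g_{X_{k+1:n}}+\theta\,\tilde g\qquad\text{for some }0\le\tilde g\le kB.
\]
The difference $g_{X_{-i}}-g_{X_{k+1:n}}$ thus has oscillation at most $2\theta kB$. By Lemma~\ref{lem:hoeffding}(a),
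\[
\TV(T_{X_{-i}},S)\le\delta:=\frac{km^2B}{2(n-1)}.
\]
For $0\le i\le k$, define
\[
u_i=\E\int f(z_1,\dots,z_i,X_{i+1},\dots,X_k)\,S^i(dz),
\]
so that $u_0=u$ and $u_k=\E p(S)$. For $1\le i\le k$, both $S$ and $X_{i+1},\dots,X_k$ are functions of $X_{-i}$. Conditioning on $X_{-i}$ in $u_{i-1}$ therefore integrates the $i$th argument against $T_{X_{-i}}$, whereas $u_i$ integrates it against $S$. So $|u_{i-1}-u_i|\le B\delta$. Moreover $|p(S)-p(T)|\le kB\delta$. Hence
\begin{equation}\label{eq:energy}
u\le\E p(T)+2kB\delta=\E p(T)+\frac c{n-1}.
\end{equation}

Combining \eqref{eq:identities}, \eqref{eq:entropy} and \eqref{eq:energy}, and using $n\ge4$,
\[
\log Z\le n\,\E\bigl[p(T)-\KL(T\|P)\bigr]+\frac{cn}{n-1}+\frac c8(2+\log n)\le n\Lambda_P(p)+2c\log n.
\]
Since $c\le k^4B^2$, the proof is complete.
\end{proof}

For a polynomial $p$ as in the theorem, write $C_p=2k^4B^2+k^2B$.

\begin{corollary}\label{cor:evariable}
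If $p$ is a minorant and $n\ge2k$, then $E_n^p:=n^{-C_p}\exp\{np(\Qh_n)\}$ is a bounded element of $(\Pcal^n)^\circ$. For every $Q\in\M$,
\[
\E_{Q^n}[\log E_n^p]\ge np(Q)-2C_p\log n.
\]
\end{corollary}

\begin{proof}
To say that $p$ is a minorant is to say that $\Lambda_P(p)\le0$ for all $P\in\Pcal$. Both claims now follow from Theorem~\ref{thm:meanfield} and~\eqref{eq:UV}, since $k^2B/2\le k^2B\log n$.
\end{proof}

\subsection{The formula, and the wealth processes that achieve it}

\begin{theorem}\label{thm:main}
For every measurable space, every nonempty $\Pcal\subseteq\M$ and every $Q\in\M$,
\[
\boxed{\;\ds(Q,\Pcal)=\sup_{p\text{ minorant}}p(Q)=\liminf_{R\to Q\text{ in }\Tcal}\KLinf(R,\Pcal).\;}
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives $a_n(Q)/n\le\sup_pp(Q)$. Corollary~\ref{cor:evariable} gives $a_n(Q)\ge np(Q)-2C_p\log n$ for each minorant $p$ and all large $n$. This proves the first equality.

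A minorant is $\Tcal$-continuous and lies below $\Phi$, so it lies below the envelope. Conversely, suppose that $\Phi\ge r$ on a $\Tcal$-neighborhood of $Q$, where $0\le r<\infty$. That neighborhood contains a set
\[
O=\bigl\{R:|q_j(R)-q_j(Q)|<\delta\text{ for }j=1,\dots,J\bigr\},
\]
with polynomials $q_j$ and $\delta>0$. Consider the polynomial
\begin{equation}\label{eq:bump}
p(R)=r-\frac r{\delta^2}\sum_{j=1}^J\bigl(q_j(R)-q_j(Q)\bigr)^2.
\end{equation}
On $O$ we have $p\le r\le\Phi$, and off $O$ we have $p\le0\le\Phi$. So $p$ is a minorant with $p(Q)=r$.
\end{proof}

The bets $E_n^p$ become e-processes on the original filtration at a further cost of $2\log n$. Define
\[
W_n^p:=n^{-C_p-2}\exp\{np(\Qh_n)\}\quad\text{for }n\ge2k,\qquad W_n^p:=0\quad\text{for }n<2k.
\]
Part (b) below is the single-letter counterpart of the characterization by block bets in~\cite{Ramdas}.

\begin{theorem}\label{thm:process}
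\begin{enumerate}
\item[(a)] For each minorant $p$, the process $W^p$ is an e-process. Under every $Q\in\M$, we have $n^{-1}\log W^p_n\to p(Q)$ almost surely, and $\E_{Q^\infty}[\log W_n^p]\ge np(Q)-(2C_p+2)\log n$ for $n\ge2k$.
\item[(b)] For a function $\rho:\Qcal\to[0,\infty]$, the following are equivalent.
\begin{enumerate}
\item[(1)] Some e-process satisfies $\limsup_nn^{-1}\E_{Q^\infty}[\log W_n]\ge\rho(Q)$ for all $Q\in\Qcal$.
\item[(2)] There are minorants $p_1,p_2,\dots$ with $\sup_jp_j\ge\rho$ on $\Qcal$.
\item[(3)] Some e-process satisfies, for all $Q\in\Qcal$, both $\liminf_nn^{-1}\E_{Q^\infty}[\log W_n]\ge\rho(Q)$ and $\liminf_nn^{-1}\log W_n\ge\rho(Q)$ almost surely under $Q^\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
For $P\in\Pcal$ and any finite stopping time $\tau$, Corollary~\ref{cor:evariable} gives
\[
\E_{P^\infty}[W^p_\tau]\le\sum_n\E_{P^\infty}[W_n^p]\le\sum_{n\ge2}n^{-2}<1.
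\]
The same corollary gives the bound on the expected logarithm. Almost sure convergence follows from \eqref{eq:UV}, \eqref{eq:conc} and the Borel--Cantelli lemma. This proves (a).

If (1) holds, apply Lemma~\ref{lem:upper} to each $W_n$. This yields countably many minorants that satisfy (2). If (2) holds, then $W=\sum_j2^{-j}W^{p_j}$ satisfies (3), because $\log W_n\ge\log W^{p_j}_n-j\log2$ for each $j$. Finally, (3) implies (1) trivially.
\end{proof}

\section{Exactly When the Bipolar Rate Equals $\KLinf$}\label{sec:equal}

We always have $a_1\le\ds\le\KLinf$. Equality in the upper bound is now settled by Theorem~\ref{thm:main}, since a function agrees with its envelope exactly at its points of lower semicontinuity.

\begin{corollary}\label{cor:iff}
The identity $\ds(Q,\Pcal)=\KLinf(Q,\Pcal)$ holds in $[0,\infty]$ if and only if $\KLinf(\cdot,\Pcal)$ is $\Tcal$-lower semicontinuous at $Q$.
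\end{corollary}

Weak or setwise lower semicontinuity implies this condition, because $\Tcal$ is the finer topology. In particular we recover~\cite[Theorem~4.1]{RR}, without its finiteness assumption.

For convex nulls, the lower bound $a_1$ is always attained. The reason is that polynomials separate a point from a convex set only when linear functionals already do.

\begin{lemma}\label{lem:convex}
Let $\Scal\subseteq\M$ be convex, and let $Q$ lie in its setwise closure. Then $p(Q)\le\sup_{R\in\Scal}p(R)$ for every polynomial $p$.
\end{lemma}

\begin{proposition}\label{prop:convex}
If $\Pcal$ is convex, then $a_n(Q)=na_1(Q)=n\,\ds(Q,\Pcal)$ for all $n$ and $Q$.
\end{proposition}

\begin{proof}
Relative entropy is jointly convex, so $\Phi$ is convex. By~\eqref{eq:gibbs}, a degree-one polynomial $R\mapsto Rf$ is a minorant exactly when $e^f\in\Pcal^\circ$. With Lemma~\ref{lem:upper}, this shows that $a_1(Q)$ is the supremum of $p(Q)$ over minorants of degree one.

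Extend $\Phi$ by $+\infty$ to all finite signed measures, and pair these with the bounded measurable functions. The extension is convex, nonnegative and not identically infinite. By the Fenchel--Moreau theorem, $a_1$ is therefore the setwise lower semicontinuous envelope of $\Phi$.

Let $r>a_1(Q)$. Then $Q$ lies in the setwise closure of the convex set $\{\Phi\le r\}$. Lemma~\ref{lem:convex} gives $p(Q)\le r$ for every minorant $p$, and so $\ds\le r$. Hence $\ds\le a_1$. Superadditivity gives $na_1\le a_n\le n\ds$, which completes the proof.
\end{proof}

Against a convex null, then, repeating the best one-observation bet is optimal at every horizon. No compactness is needed, in contrast with~\cite[Proposition~4.5]{RR}, although the common value may now be below $\KLinf$.

\section{Counterexamples: The Topology and the Logarithm Are Needed}\label{sec:examples}

Let $d^{(k)}(Q)$ be the supremum of $p(Q)$ over minorants of degree at most $k$. Then $d^{(1)}=a_1$ and $d^{(k)}\uparrow\ds$. Suppose that we formed the envelope of $\Phi$ in the topology generated by polynomials of degree at most $\ell$. By~\eqref{eq:bump}, the result would be at most $d^{(2\ell)}$. The next proposition therefore shows that no such topology can replace $\Tcal$ in Theorem~\ref{thm:main} or Corollary~\ref{cor:iff}. This rules out the setwise and weak topologies in particular.

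\begin{proposition}\label{prop:degree}
For each $k\ge1$, there are $\Pcal$ and $Q$ on a compact metric space with
\[
d^{(k)}(Q)=0\qquad\text{and}\qquad\ds(Q,\Pcal)=\KLinf(Q,\Pcal)=\log2.
\]
\end{proposition}

\begin{proof}
Let $Q$ be uniform on $\X=[0,1]\times(\R/\mathbb Z)$. For $a\in\R^k$, put $h_a(t)=\sum_{j=1}^ka_jt^{j-1}$. Let $G_a$ be the law of $(t,h_a(t)\bmod1)$ for uniform $t$. The null consists of the laws $P_a=(Q+G_a)/2$. Since $G_a\perp Q$, we have $\KL(Q\|P_a)=\log2$ for all $a$.

Let $N\subseteq\X^{k+1}$ be the set of tuples that lie on the graph of some $h_a\bmod1$. It is $\sigma$-compact. For fixed $t_1,\dots,t_{k+1}$, its section is the image modulo one of a subspace of $\R^{k+1}$ of dimension at most $k$. Hence $Q^{k+1}(N)=0$. Let $A_n$ be the event that no $k+1$ of the $n$ observations form a tuple in $N$. Then $Q^n(A_n)=1$. Under $P_a^n$, the event $A_n$ requires that at most $k$ observations come from $G_a$, so $P_a^n(A_n)\le(n+1)^k2^{-n}$. The e-variable $2^n(n+1)^{-k}\one_{A_n}$ now shows that $\ds=\log2$.

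Next, draw $a\sim\mathcal N(0,\sigma^2I_k)$. For $j\le k$ distinct points $t_1,\dots,t_j$, the vector $(h_a(t_i))_{i\le j}$ is $\sigma$ times a nondegenerate Gaussian vector, because the Vandermonde matrix has full row rank. Its law modulo one tends to the uniform law in total variation as $\sigma\to\infty$, as its Fourier series shows. By dominated convergence, $\E_aG_a^j\to Q^j$ in total variation for each $j\le k$. Expanding the product $P_a^k$ gives $\E_aP_a^k\to Q^k$. If $p$ is a minorant of degree at most $k$, then $p(P_a)\le0$ for all $a$. Thus $p(Q)=\lim_{\sigma\to\infty}\E_ap(P_a)\le0$.
\end{proof}

The total variation topology fails in the opposite direction.

\begin{example}
Let $\Pcal$ be the finitely supported laws on $[0,1]$, and let $Q$ be uniform. Then $\Phi=\infty$ on the open total variation ball of radius one around $Q$. However, $\Pcal$ is convex and $Q$ lies in its setwise closure. So $\ds(Q,\Pcal)=0$ by Lemma~\ref{lem:convex}.
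\end{example}

We now show that a loss of order $\log n$ is unavoidable in Corollary~\ref{cor:evariable} and Theorem~\ref{thm:process}(a), and hence also in Theorem~\ref{thm:meanfield}. The argument is the usual redundancy bound of universal coding~\cite{CB}.

\begin{proposition}\label{prop:log}
There are a simple null $\Pcal=\{P\}$, a minorant $p$ of degree two and a constant $c$ such that, for all $n$ and all $E\in(\Pcal^n)^\circ$,
\[
\inf_{Q\in\M}\bigl\{\E_{Q^n}[\log E]-np(Q)\bigr\}\le-\tfrac12\log n+c.
\]
\end{proposition}

\begin{proof}
Let $P$ be uniform on the circle $\R/2\pi\mathbb Z$, and let $z(R)=\int e^{ix}R(dx)$. Define
\[
\Lambda=\sup_R\{4|z(R)|^2-\KL(R\|P)\},\qquad p(R)=4|z(R)|^2-\Lambda.
\]
Then $p$ is a minorant, with kernel $4\cos(x-y)-\Lambda$. The law $R=(1+\cos x)P$ has $z(R)=1/2$ and $\KL(R\|P)\le\chi^2(R\|P)=1/2$, so $\Lambda>0$. By weak compactness and lower semicontinuity of $\KL(\cdot\|P)$, the supremum is attained at some $Q_0$. Necessarily $z_0:=z(Q_0)\ne0$. The rotations $Q_\theta$ of $Q_0$ all satisfy $p(Q_\theta)=\KL(Q_\theta\|P)=:\kappa<\infty$.

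Draw $\theta$ uniformly and $X\sim Q_\theta^n$, and let $\bar Q$ be the marginal law of $X$. With $I$ denoting mutual information,
\[
\E_\theta\E_{Q_\theta^n}[\log E]\le\KL(\bar Q\|P^n)=n\kappa-I(\theta;X).
\]
Let $\Delta\in(-\pi,\pi]$ be the error of the estimator $\arg z(\Qh_n)-\arg z_0$ of $\theta$. Then $|\Delta|\le\pi|z(\Qh_n)-z(Q_\theta)|/|z_0|$, so $\E\Delta^2\le\pi^2/(n|z_0|^2)$. The conditional differential entropy of $\theta$ given $X$ is at most the differential entropy of $\Delta$, which is at most $\frac12\log(2\pi e\,\E\Delta^2)$. Hence $I(\theta;X)\ge\frac12\log n-c$ for a constant $c$.
\end{proof}

\section{Composite Alternatives: Worst-Case Growth and Error Exponents}\label{sec:composite}

The natural composite version of Theorem~\ref{thm:main} asks one minorant to be large on all of $\Qcal$.

\begin{definition}
Let
\[
D(\Qcal,\Pcal):=\sup_{p\text{ minorant}}\ \inf_{Q\in\Qcal}p(Q)\in[0,\infty].
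\]
Two nonempty sets $\Scal,\Scal'\subseteq\M$ are \emph{separated} if $\sup_{\Scal}q<\inf_{\Scal'}q$ for some polynomial $q$. For finite $r,s\ge0$, put $\Pcal_r=\{R:\KLinf(R,\Pcal)\le r\}$ and $\Qcal_s=\{R:\KLinf(R,\Qcal)\le s\}$.
\end{definition}

\begin{lemma}\label{lem:separation}
\begin{enumerate}
\item[(a)] Suppose that $\Scal$ and $\Scal'$ are not separated. For any polynomials $q_1,q_2,\dots$, there are sequences $R_i\in\Scal$ and $R_i'\in\Scal'$ such that $q_j(R_i)-q_j(R_i')\to0$ as $i\to\infty$, for every $j$.
\item[(b)] Let $q$ be a polynomial with $\sup_{\Pcal_r}q<t$, and let $\varepsilon>0$. Then some minorant $p$ satisfies $p\ge r-\varepsilon$ on $\{q\ge t\}$.
\end{enumerate}
\end{lemma}

A minorant with $\inf_\Qcal p>r$ separates $\Pcal_r$ from $\Qcal$. Together with part (b), this gives
\begin{equation}\label{eq:Dsep}
D(\Qcal,\Pcal)=\sup\{r\ge0:\Pcal_r\text{ and }\Qcal\text{ are separated}\},
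\end{equation}
with $\sup\varnothing=0$. Thus $D$ is the relative entropy distance to $\Pcal$ from the laws that polynomials cannot tell apart from $\Qcal$.

Our converses rest on a change of measure along a sequence of such laws. The point of the next lemma is that one subsequence works for all sample sizes, with no uniform integrability assumption.

\begin{lemma}\label{lem:change}
Every sequence $(R_i)$ in $\Pcal_r$ has a subsequence with the following property. For each $\varepsilon>0$ there are numbers $\eta_n\to0$ such that, for every $n$ and every test $\varphi$ on $\X^n$,
\[
\limsup_iR_i^n\varphi\le e^{n(r+\varepsilon)}\sup_{P\in\Pcal}P^n\varphi+\eta_n,
\]
where the limit superior is along the subsequence.
\end{lemma}

For $\beta\in(0,1)$, let $\alpha_n(\beta)$ be the infimum of $\sup_{P\in\Pcal}P^n\varphi$ over tests with $\inf_{Q\in\Qcal}Q^n\varphi\ge1-\beta$. Let $b_n^{\mathrm{bd}}$ be the supremum of $\inf_{Q\in\Qcal}\E_{Q^n}[\log E]$ over bounded $E\in(\Pcal^n)^\circ$. This is the bounded version of the GROW value~\cite{GHK,RLRR}.

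\begin{theorem}\label{thm:composite}
Let $\Pcal$ and $\Qcal$ be arbitrary, and write $D=D(\Qcal,\Pcal)$.
\begin{enumerate}
\item[(a)] If $r<D$, some e-process satisfies $\inf_{Q\in\Qcal}Q^\infty(W_n\ge e^{nr}\text{ for all }n\ge N)\to1$ as $N\to\infty$.
\item[(b)] If $r>D$, every sequence $E_n\in(\Pcal^n)^\circ$ satisfies $\inf_{Q\in\Qcal}Q^n(E_n\ge e^{nr})\to0$.
\item[(c)] For every $\beta\in(0,1)$,
\[
\boxed{\;\lim_{n\to\infty}\frac1n\log\frac1{\alpha_n(\beta)}=\lim_{n\to\infty}\frac{b_n^{\mathrm{bd}}}n=D(\Qcal,\Pcal).\;}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), choose a minorant with $\inf_\Qcal p>r$, and take $W=W^p$. The claim follows from \eqref{eq:UV}, \eqref{eq:conc} and a union bound over $n\ge N$.

Now let $r'>D$, let $\varepsilon>0$, and let $(\varphi_n)$ be any sequence of tests. By~\eqref{eq:Dsep}, $\Pcal_{r'}$ and $\Qcal$ are not separated. Apply Lemma~\ref{lem:separation}(a) to the polynomials $R\mapsto R^n\varphi_n$. We obtain $R_i\in\Pcal_{r'}$ and $Q_i\in\Qcal$ with $R_i^n\varphi_n-Q_i^n\varphi_n\to0$ as $i\to\infty$, for each $n$. Lemma~\ref{lem:change} then gives
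\begin{equation}\label{eq:converse}
\inf_{Q\in\Qcal}Q^n\varphi_n\le e^{n(r'+\varepsilon)}\sup_{P\in\Pcal}P^n\varphi_n+o(1).
\end{equation}
For (b), take $\varphi_n=\one\{E_n\ge e^{nr}\}$ and $r'+\varepsilon<r$, and use Markov's inequality.

For the first limit in (c), the tests $\one\{W_n\ge e^{nr}\}$ from (a) show that the limit inferior is at least $D$. Next, choose $\varphi_n$ with power at least $1-\beta$ on $\Qcal$ and size at most $\alpha_n(\beta)+e^{-n^2}$. Then~\eqref{eq:converse} shows that the limit superior is at most $r'+\varepsilon$, and hence at most $D$.

For the second limit, Corollary~\ref{cor:evariable} gives $\liminf_nb_n^{\mathrm{bd}}/n\ge D$. If $E$ is bounded, then Lemma~\ref{lem:upper} with $M\ge\sup E$ gives $\inf_{Q\in\Qcal}\E_{Q^n}[\log E]\le nD-\log(1-1/M)$. Letting $M\to\infty$ yields $b_n^{\mathrm{bd}}\le nD$.
\end{proof}

\subsection{When do unbounded bets give the same rate?}

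The uniform expected-log rate of~\cite[Theorem~6.5]{RR} is $\Gamma(\Qcal,\Pcal)=\limsup_nb_n/n$. Here $b_n$ is defined like $b_n^{\mathrm{bd}}$, but over all of $(\Pcal^n)^\circ$. Since $b_n^{\mathrm{bd}}\le b_n\le n\inf_{Q\in\Qcal}\ds(Q,\Pcal)$, we have
\begin{equation}\label{eq:sandwich}
D(\Qcal,\Pcal)\le\Gamma(\Qcal,\Pcal)\le\inf_{Q\in\Qcal}\ds(Q,\Pcal).
\end{equation}
The first inequality can be strict. By Theorem~\ref{thm:composite}(b), the excess is then not earned with any probability that is bounded below uniformly over $\Qcal$.

\begin{example}\label{ex:gap}
On $\{0,1,2,\dots\}$, let $\Pcal=\{\delta_0\}$ and $Q_j=(1-1/j)\delta_0+\delta_j/j$ for $j\ge1$. The e-variable $E(x)=e^{Mx}$ has expected logarithm $M$ under every $Q_j$. As $M$ is arbitrary, $\Gamma=\infty$. But $Q_j\to\delta_0$ in total variation, so $D=0$.
\end{example}

\begin{proposition}\label{prop:gamma}
We have $\Gamma(\Qcal,\Pcal)=D(\Qcal,\Pcal)$ under either of the following conditions.
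\begin{enumerate}
\item[(1)] $\Qcal$ is $\Tcal$-compact, for instance compact in total variation. In this case the three terms of~\eqref{eq:sandwich} are equal.
\item[(2)] Each $Q\in\Qcal$ has a log-density $\ell_Q=\log(dQ/dP_Q)$ with respect to some $P_Q\in\Pcal$, and $\sup_{Q\in\Qcal}Q(\ell_Q-M)^+\to0$ as $M\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and let $r<\inf_\Qcal\ds$. By Theorem~\ref{thm:main}, the open sets $\{p>r\}$, with $p$ a minorant, cover $\Qcal$. So there are minorants $p_1,\dots,p_J$ with $\max_jp_j>r$ on $\Qcal$. For each $\varepsilon>0$, the Weierstrass theorem in $J$ variables gives a polynomial $p$ with $\max_jp_j-\varepsilon\le p\le\max_jp_j$. This $p$ is a minorant, so $D\ge r-\varepsilon$.

Assume (2). Let $E\in(\Pcal^n)^\circ$ and $L=\sum_{i\le n}\ell_Q(X_i)$. Then $Q^n(Ee^{-L})\le1$, and so $Q^n(\log E-L-M)^+\le e^{-M}$. Therefore
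\[
Q^n\bigl(\log E-(n+1)M\bigr)^+\le n\,Q(\ell_Q-M)^++e^{-M}.
\]
The right side tends to zero uniformly over $\Qcal$. Truncating $E$ thus loses nothing in the limit, and $b_n=b_n^{\mathrm{bd}}$.
\end{proof}

\subsection{The full trade-off between the two errors}

Call $(r,s)\in(0,\infty)^2$ \emph{achievable} if there are tests $\varphi_n$ with
\[
\sup_{P\in\Pcal}P^n\varphi_n\le e^{-nr+o(n)}\qquad\text{and}\qquad\sup_{Q\in\Qcal}Q^n(1-\varphi_n)\le e^{-ns+o(n)}.
\]
In betting terms, the wealth after $n$ observations can be made at least $e^{nr-o(n)}$, except with probability $e^{-ns+o(n)}$ under any alternative. Let $\mathsf{risk}_n$ be the infimum, over tests on $\X^n$, of the sum of the two worst-case errors.

\begin{theorem}\label{thm:exponents}
Let $\Pcal$ and $\Qcal$ be arbitrary. The pair $(r,s)$ is achievable if and only if $\Pcal_{r'}$ and $\Qcal_{s'}$ are separated for all $0\le r'<r$ and $0\le s'<s$. Moreover,
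\[
\boxed{\;\lim_{n\to\infty}\frac1n\log\frac1{\mathsf{risk}_n}=\sup\{r\ge0:\Pcal_r\text{ and }\Qcal_r\text{ are separated}\}.\;}
\]
\end{theorem}

\begin{proof}
Suppose that $\sup_{\Pcal_{r'}}q<t<\inf_{\Qcal_{s'}}q$ for a polynomial $q$. Take $\varphi_n=\one\{q(\Qh_n)\ge t\}$. Given $\varepsilon>0$, let $p$ be the minorant from Lemma~\ref{lem:separation}(b). By Corollary~\ref{cor:evariable} and Markov's inequality, for large $n$,
\[
\sup_{P\in\Pcal}P^n\varphi_n\le\sup_{P\in\Pcal}P^n\bigl(p(\Qh_n)\ge r'-\varepsilon\bigr)\le n^{C_p}e^{-n(r'-\varepsilon)}.
\]
The same argument with $(\Qcal,-q,-t)$ in place of $(\Pcal,q,t)$ bounds the other error. Since $\varepsilon$ is arbitrary, these tests have exponents at least $r'$ and $s'$. Letting $(r',s')$ increase to $(r,s)$ slowly enough with $n$ proves sufficiency. Taking $r'=s'$ proves the lower bound on the limit inferior.

Suppose instead that $\Pcal_{r'}$ and $\Qcal_{s'}$ are not separated, and let $(\varphi_n)$ be any tests. Lemma~\ref{lem:separation}(a) gives $R_i\in\Pcal_{r'}$ and $R_i'\in\Qcal_{s'}$ with
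\[
\lim_i\bigl\{R_i^n\varphi_n+(R_i')^n(1-\varphi_n)\bigr\}=1\qquad\text{for each }n.
\]
Apply Lemma~\ref{lem:change} to $(R_i)$. Then apply it to the resulting subsequence of $(R_i')$, with $\Qcal$ in place of $\Pcal$. For every $\varepsilon>0$, we get
\[
e^{n(r'+\varepsilon)}\sup_{P\in\Pcal}P^n\varphi_n+e^{n(s'+\varepsilon)}\sup_{Q\in\Qcal}Q^n(1-\varphi_n)\ge1-o(1).
\]
So no pair with $r>r'$ and $s>s'$ is achievable. Finally, take $r'=s'$ and tests whose risk is within $e^{-n^2}$ of $\mathsf{risk}_n$. The display then shows that $\limsup_nn^{-1}\log(1/\mathsf{risk}_n)\le r'$.
\end{proof}

\section{Summary}\label{sec:summary}

We showed that the optimal growth rate against any i.i.d.\ null is the lower semicontinuous envelope of $\KLinf$ in the Le Cam--Schwartz topology. Thus any gap between $\ds$ and $\KLinf$ is a failure of semicontinuity in that topology. Each polynomial below $\KLinf$ is earned by a plug-in e-process, with a loss of the optimal order $\log n$. For arbitrary composite alternatives, separation by polynomials determines the worst-case growth rate in probability and all the error exponents.

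Two questions remain. We have not determined the best constant in front of $\log n$. Also, our formula for the expected-log rate $\Gamma$ with unbounded bets holds under the conditions of Proposition~\ref{prop:gamma}, and Example~\ref{ex:gap} shows that it fails in general. We do not know a single-letter expression for the difference $\Gamma-D$.

\begin{thebibliography}{99}

\bibitem{Augeri} F. Augeri. A transportation approach to the mean-field approximation. arXiv:1903.08021, 2019.

\bibitem{Austin} T. Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Annals of Probability} 47, 2019.

\bibitem{BGK} M. Berta, L. Gavalakis and I. Kontoyiannis. A third information-theoretic approach to finite de Finetti theorems. \emph{IEEE International Symposium on Information Theory}, 2024.

\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Advances in Mathematics} 299, 2016.

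\bibitem{Chernoff} H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics} 23, 1952.

\bibitem{CB} B. S. Clarke and A. R. Barron. Information-theoretic asymptotics of Bayes methods. \emph{IEEE Transactions on Information Theory} 36, 1990.

\bibitem{DS} R. Degenne and G. Serr\'e. The optimal rates of sequential testing and bandit identification. arXiv:2612.05673, 2026.

\bibitem{ES} P. Eichelsbacher and U. Schmock. Large deviations of $U$-empirical measures in strong topologies and applications. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 38, 2002.

\bibitem{Eldan} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530, 2018.

\bibitem{Ermakov} M. Ermakov. On consistent hypothesis testing. arXiv:1403.6296, 2014.

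\bibitem{GHK} P. Gr\"unwald, R. de Heide and W. Koolen. Safe testing. \emph{Journal of the Royal Statistical Society, Series B} 86, 2024.

\bibitem{H63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 1963.

\bibitem{H65} W. Hoeffding. Asymptotically optimal tests for multinomial distributions. \emph{Annals of Mathematical Statistics} 36, 1965.

\bibitem{JKR} V. Jain, F. Koehler and A. Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. \emph{ACM Symposium on Theory of Computing}, 2019.

\bibitem{Kelly} J. L. Kelly. A new interpretation of information rate. \emph{Bell System Technical Journal} 35, 1956.

\bibitem{Lami} L. Lami. A doubly composite Chernoff--Stein lemma and its applications. arXiv:2510.06342, 2025.

\bibitem{LRR} M. Larsson, A. Ramdas and J. Ruf. The numeraire e-variable and reverse information projection. \emph{Annals of Statistics} 53, 2025.

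\bibitem{LS} L. Le Cam and L. Schwartz. A necessary and sufficient condition for the existence of consistent estimates. \emph{Annals of Mathematical Statistics} 31, 1960.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.

\bibitem{RLRR} A. Ram, M. Larsson, J. Ruf and A. Ramdas. Strong duality for the GROW criterion. arXiv:2606.24768, 2026.

\bibitem{RR} A. Ram and A. Ramdas. The optimal betting wealth growth rate. arXiv:2604.25280, 2026.

\bibitem{Ramdas} A. Ramdas. A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752, 2026.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:hoeffding}]
Hoeffding's lemma states that a centered random variable $V$ with values in an interval of length $b$ satisfies $\E e^V\le e^{b^2/8}$. For (a), apply it to $\KL(T'\|T)=\log T'e^{-v+T'v}$, and then use Pinsker's inequality.

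For (b), write $Y=(y_{\pi(1)},\dots,y_{\pi(j)})$ with $\pi$ a uniform permutation. Consider the Doob martingale of $G(Y)$ that reveals $\pi(1),\dots,\pi(j)$ in turn. Fix $\pi(1),\dots,\pi(i-1)$ and two possible values $a,a'$ of $\pi(i)$. Composition with the transposition $(a\,a')$ is a bijection between the corresponding two sets of permutations. It changes the set $\{\pi(1),\dots,\pi(j)\}$ in at most one element, so it changes $G(Y)$ by at most $b$. Each martingale increment therefore lies, conditionally, in an interval of length $b$. Apply Hoeffding's lemma $j$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $p$ have symmetric kernel $f$ on $\X^k$. Write $F(\mu_1,\dots,\mu_k)=\int f\,d(\mu_1\otimes\dots\otimes\mu_k)$, which is a symmetric multilinear form. Fix $\varepsilon>0$ and $N\ge k$. Choose $R_1,\dots,R_N\in\Scal$ one after another, so that
\[
\bigl|F(R_{i_1},\dots,R_{i_{j-1}},R_i-Q,Q,\dots,Q)\bigr|\le\varepsilon\qquad\text{whenever }1\le j\le k\text{ and }i_1<\dots<i_{j-1}<i.
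\]
This is possible because, once $R_1,\dots,R_{i-1}$ are fixed, these finitely many conditions on $R_i$ define a setwise neighborhood of $Q$. Telescoping gives $|F(R_{i_1},\dots,R_{i_k})-p(Q)|\le k\varepsilon$ for distinct indices. The average $\bar R=N^{-1}\sum_iR_i$ belongs to $\Scal$. Expanding $p(\bar R)$ and bounding the terms with repeated indices as in~\eqref{eq:UV}, we get
\[
|p(\bar R)-p(Q)|\le k\varepsilon+\frac{k^2\osc f}{2N}.
\]
Let $\varepsilon\to0$ and $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
For (a), fix $J$ and consider the images of $\Scal$ and $\Scal'$ under $(q_1,\dots,q_J)$. These are bounded subsets of $\R^J$. Suppose that they were at positive distance. By the Weierstrass theorem, some real polynomial in $J$ variables would be at most $1/3$ on the first and at least $2/3$ on the second. Its composition with $(q_1,\dots,q_J)$ would separate $\Scal$ and $\Scal'$. So the distance is zero for every $J$. We may therefore choose $R_i\in\Scal$ and $R_i'\in\Scal'$ with $\max_{j\le i}|q_j(R_i)-q_j(R_i')|\le1/i$.

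For (b), put $t_0=\sup_{\Pcal_r}q<t$. Let $\chi:\R\to[0,r]$ be continuous, equal to $0$ on $(-\infty,t_0]$ and equal to $r$ on $[t,\infty)$. If $q(R)>t_0$, then $\Phi(R)>r$. Hence $\chi\circ q\le\Phi$ everywhere. Choose a real polynomial $w$ with $\chi-\varepsilon\le w\le\chi$ on the bounded range of $q$, and take $p=w\circ q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:change}]
Choose $P_i\in\Pcal$ with $\KL(R_i\|P_i)\le r+1/i$. Let $\ell_i=\log(dR_i/dP_i)$, and let $\nu_i$ be the law of $\ell_i$ under $R_i$. For $t\ge0$,
\[
\nu_i\bigl((-\infty,-t]\bigr)=\int_{\{\ell_i\le-t\}}e^{\ell_i}\,dP_i\le e^{-t}.
\]
So the negative parts are uniformly integrable, with means at most $1$. The positive parts then have means at most $r+2$. Thus $(\nu_i)$ is tight, and we pass to a subsequence that converges weakly to some $\nu$. Uniform integrability of the negative parts and Fatou's lemma for the positive parts show that $\nu$ is integrable, with mean at most $r$.

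Given $\varepsilon>0$, let $H_n=\{t\in\R^n:t_1+\dots+t_n\ge n(r+\varepsilon)\}$ and $\eta_n=\nu^n(H_n)$. By the law of large numbers, $\eta_n\to0$. Splitting according to the size of the likelihood ratio gives
\[
R_i^n\varphi\le e^{n(r+\varepsilon)}P_i^n\varphi+\nu_i^n(H_n).
\]
For fixed $n$, the products $\nu_i^n$ converge weakly to $\nu^n$, and $H_n$ is closed. The portmanteau theorem gives $\limsup_i\nu_i^n(H_n)\le\eta_n$, as required.
\end{proof}

\end{document}
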